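\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\begin{center}
{\bf SHORT PROOFS OF THE ISOMETRY THEOREMS\\
FOR CROSS PRODUCTS OF SEQUENCE SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a sequence space, of finite or infinite dimension, with a
1-unconditional basis. Li and Randrianantoanina decomposed $X$ into a cross
product of intrinsic factors and proved that, over $\C$, every surjective
isometry permutes these factors. They also determined the isometries of $X(Y)$
for real finite dimensional symmetric spaces $X$ and $Y$. We give short,
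self-contained proofs of these results. The complex theorem is obtained from a
computation with a $2\times2$ matrix, without the Kalton--Wood theorem. The
real theorem is obtained from one lemma on reflections in three dimensions,
with no Lie theory and no classification of groups.
\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\C$. By a \emph{sequence space} we mean a Banach space
over $\F$ with a given finite or infinite normalized 1-unconditional basis. If
$X_0$ is a sequence space with norm $N_0$, and a sequence space $X_j$ is
attached to each of its coordinates, the \emph{cross product}
$X_0(X_1,X_2,\dots)$ consists of the sequences $(x_j)$ with $x_j\in X_j$ and
$(\|x_j\|)\in X_0$, normed by
\[
\|(x_1,x_2,\dots)\|=N_0(\|x_1\|,\|x_2\|,\dots).
\]
We write $X_0(Y)$ when all the $X_j$ equal $Y$. Our subject is the question of
when the isometries of such a space must permute the $X_j$.

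For complex spaces with Hilbert factors the answer is due to Schneider and
Turner \cite{ST} in finite dimensions and to Kalton and Wood \cite{KW} in
general; see also Fleming and Jamison \cite{FJ74}. Rosenthal \cite{R86} treated
real Hilbert factors, and other classes of spaces were studied in
\cite{FJ89,GL}. Li and Randrianantoanina \cite{LR} showed that every sequence
space has a decomposition into intrinsic factors, which need not be Euclidean
\cite[Theorem 2.4]{LR}. Their main result \cite[Theorem 3.2]{LR} says that over
$\C$ the isometries permute these factors. This fails over $\R$, where they
settled the case of $X(Y)$ with $X$ and $Y$ symmetric and finite dimensional
\cite[Theorem 4.1]{LR}.

In \cite{LR} the complex theorem is deduced from the description of isometries
in \cite[Theorem 6.1]{KW}, which rests on the theory of Hermitian elements and
Hilbert components. The real theorem is proved by finding all closed
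subgroups of the orthogonal group that contain a certain wreath product. This
takes a Lie algebra argument for infinite groups and a long analysis of matrix
entries, in the manner of \cite{DLR}, for finite ones, with separate treatments
of $\dim Y=2$ and $\dim Y=4$. We are not aware of a later simplification.

We prove both isometry theorems by one plan. An isometry carries a basis vector
to a vector along which the space has the same symmetry: a circle of rotations
over $\C$, a reflection over $\R$. So we need only ask whether such a vector
can meet two factors. Over $\C$ it cannot. In the real space $X(Y)$ it can only
when $X(Y)$ is isometric to an $\ell_p$ space. The use of these vectors is not
new; see \cite{KW} for the complex case, and Skorik and Zaidenberg \cite{SZ},
who combine them with the classification of Coxeter groups, for the real case.
The saving comes from answering this one question directly, without first
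describing the Hilbert components or the group.

Section 2 defines the factors and proves that they exist. Section 3 proves the
complex theorem; of the results of Section 2 it needs only the fact that the
union of two intersecting fibers is a fiber. Section 4 proves the real theorem
and needs only Lemma~\ref{boh}. We quote just three textbook facts.
\begin{itemize}
\item[(F1)] $e^{A+B}=\lim_k(e^{A/k}e^{B/k})^k$ in norm, for bounded operators
$A$ and $B$.
\item[(F2)] A compact group of real matrices preserves some inner product.
\item[(F3)] For $p\ne2$ and $d<\infty$, every isometry of $\ell_p^d$ permutes
the coordinate lines.
\end{itemize}

Throughout, isometries are linear and surjective, $1\le p\le\infty$, and
$\ell_p(\alpha,\beta)$ is the $\ell_p$ norm of the pair $(\alpha,\beta)$. For
$p=\infty$, infinite $\ell_p$ sums are understood as $c_0$ sums.

\section{Fibers and Intrinsic Factors}

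Let $X$ be a sequence space with basis $(e_s)_{s\in I}$ and coordinate
functionals $e_s^*$. For $S\subset I$, the \emph{band} $X_S$ is the closed span
of $\{e_s:s\in S\}$, and $P_S$ is the coordinate projection onto it. We write
$P_s$ for $P_{\{s\}}$.

\begin{definition}[\cite{LR}]
A nonempty set $S\subset I$ is a \emph{fiber} if $\|x+z\|=\|x'+z\|$ whenever
$x,x'\in X_S$ have equal norms and $z\in X_{I\setminus S}$. We allow $S=I$,
but a \emph{maximal fiber} is one that is maximal among the proper fibers.
\end{definition}

For example, singletons are fibers, and so is the support of each $X_j$ in a
cross product. Given $s\in S$, to \emph{collapse $S$ onto $s$} is to replace
the part $P_Sx$ of a vector $x$ by $\|P_Sx\|e_s$. The set $S$ is a fiber
exactly when this operation preserves the norm.

We begin with Bohnenblust's characterization of the $\ell_p$ norms \cite{Bo}
and recall its standard proof.

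\begin{lemma}\label{boh}
Let $f$ be an absolute norm on $\R^2$ with $f(1,0)=f(0,1)=1$. If
$f(f(\alpha,\beta),\gamma)=f(\alpha,f(\beta,\gamma))$ for all
$\alpha,\beta,\gamma\ge0$, then $f=\ell_p$ for some $p$.
\end{lemma}

\begin{proof}
Put $c_1=1$ and $c_{n+1}=f(c_n,1)\ge c_n$. Associativity gives
$c_{n+k}=f(c_n,c_k)$, and homogeneity then gives $c_{nk}=c_nc_k$. Placing $n^k$
between consecutive powers of $2$ and letting $k\to\infty$, we get $c_n=n^r$
with $r=\log_2c_2\in[0,1]$. If $r=0$, then $f(1,1)=1$, so $f=\ell_\infty$.
Otherwise $f(n^r,k^r)=(n+k)^r$, so $f=\ell_{1/r}$ by homogeneity and
continuity.
\end{proof}

The next statement is a form of \cite[Proposition 2.2]{LR}, and its proof
condenses the one given there. It is closely related to Gorman's theorem on
overlapping separable sets of variables \cite{Go}.

\begin{proposition}\label{union}
If the fibers $S$ and $T$ intersect, then $S\cup T$ is a fiber. If in addition
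$S$ and $T$ are proper and $S\cup T=I$, then $X=X_S\oplus_pX_{I\setminus S}$
for some $p$.
\end{proposition}

\begin{proof}
Let $s\in S\cap T$, $x\in X_{S\cup T}$ and $z\in X_{I\setminus(S\cup T)}$.
Collapsing $S$ and then $T$ onto $s$ gives $\|x+z\|=\|ce_s+z\|$, with $c\ge0$
independent of $z$. Taking $z=0$ shows that $c=\|x\|$. So $S\cup T$ is a fiber.

For the second assertion choose $s\in S\setminus T$ and $t\in T\setminus S$,
and put $f(\alpha,\beta)=\|\alpha e_s+\beta e_t\|$. Let
$x\in X_{S\setminus T}$, $y\in X_{S\cap T}$ and $z\in X_{T\setminus S}$.
Collapsing $S$ onto $s$ and $T$ onto $t$, in the two possible orders, gives
\[
\|x+y+z\|=f(\|x+y\|,\|z\|)=f(\|x\|,\|y+z\|).
\]
The cases $z=0$ and $x=0$ read $\|x+y\|=f(\|x\|,\|y\|)$ and
$\|y+z\|=f(\|y\|,\|z\|)$. Hence $f$ is associative, and Lemma~\ref{boh}
applies.
\end{proof}

Let $E_p(2)$ be $\R^2$ with the norm
$2^{-1/p}\ell_p(\alpha+\beta,\alpha-\beta)$. The decompositions of
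\cite[Theorem 2.4]{LR} are the following.

\begin{definition}\label{factors}
Let $(S_j)$ be a partition of $I$ and put $X_j=X_{S_j}$. We call $(X_j)$ an
\emph{intrinsic decomposition} of $X$, with \emph{factors} $X_j$, in either of
two cases.
\begin{itemize}
\item[(i)] Each $S_j$ is a maximal fiber, and $X\ne\ell_2^2$.
\item[(ii)] $X$ is the $\ell_p$ sum of the $X_j$, and each $X_j$ is of one of
these kinds:
\begin{itemize}
\item[(a)] $\ell_p^{\dim X_j}$, allowed for at most one $j$;
\item[(b)] $E_p(2)$, allowed only if $\F=\R$ and $p\ne2$;
\item[(c)] a space of dimension at least $2$ that is not the $\ell_p$ sum of
two nonzero subspaces.
\end{itemize}
\end{itemize}
\end{definition}

The Euclidean plane is assigned to case (ii), as a single factor, since its
isometries do not permute its two coordinate lines. In both cases, collapsing
each $S_j$ onto some $s_j\in S_j$ shows that $X=X_0(X_1,X_2,\dots)$ with
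$N_0(z)=\|\sum_jz_je_{s_j}\|$. We also note that
\begin{equation}\label{inside}
\text{in case (i), every proper fiber is contained in one $S_j$.}
\end{equation}
Indeed, if a fiber $F$ meets $S_j$ and $S_k$ with $j\ne k$, then
$F\cup S_j=F\cup S_k=I$ by Proposition~\ref{union} and maximality, so $F=I$.

The rest of this section proves that intrinsic decompositions exist. It is not
used in Sections 3 and 4.

\begin{lemma}\label{bands}
Suppose $X=U\oplus_pW$ with $U,W\ne0$. Then $X$ is the $\ell_p$ sum of two
nonzero bands, or else $\F=\R$, $p\ne2$ and $X=E_p(2)$.
\end{lemma}

\begin{proof}
If every basis vector lies in $U\cup W$, then $U$ and $W$ are bands. So let
$e_s=a+b$ with $0\ne a\in U$ and $0\ne b\in W$. We first show that
\begin{equation}\label{split}
U=\F a\oplus_p(U\cap\ker e_s^*).
\end{equation}
Put $\alpha=e_s^*(a)$, $\beta=e_s^*(b)$ and $D=1-2P_s$. Since
$\|\lambda a+\mu b\|=1$ for $|\lambda|=|\mu|=1$, we have
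$|\alpha|+|\beta|\le1=\alpha+\beta$, so $\alpha,\beta\ge0$. If $\beta=0$, then
$D(a+\tau b)=-a+(\tau-2)b$, and the unbounded function
$\tau\mapsto\|a+\tau b\|$ on $\R$ has period $2$. Thus $\beta>0$, and likewise
$\alpha>0$. Let $x\in U\cap\ker e_s^*$, $\tau\in\F\setminus\{0\}$ and
$d=|1-2\beta|\,\|\tau b\|<\|\tau b\|$. Applying $D$ to $x+\tau b$ gives
\[
\ell_p(\|x-2\beta\tau a\|,d)=\ell_p(\|x\|,\|\tau b\|)
=\ell_p\bigl(\ell_p(\|x\|,\|2\beta\tau a\|),d\bigr),
\]
where the second equality uses the first with $x=0$. The common value exceeds
$d$, so $d$ can be cancelled even if $p=\infty$. This proves (\ref{split}).

The same holds for $W$, so $X=E\oplus_pK$ with $E=\F a\oplus_p\F b$ and
$K\subset\ker e_s^*$. Suppose some $e_t$ equals $y+z$ with $0\ne y\in E$ and
$0\ne z\in K$. Then $t\ne s$ and $e_s^*(y)=0$, and (\ref{split}) for this
decomposition gives $E=\F y\oplus_p\F e_s$. Hence
$X=\F e_s\oplus_p\ker e_s^*$, a sum of bands. Otherwise $E$ and $K$ are bands,
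and we are done unless $X=E$.

Let $X=E$. If $p=2$, then $X$ is Euclidean and its basis is orthogonal. If
$p\ne2$, then by (F3) the isometries $1+(\lambda-1)P_s$, $|\lambda|=1$, permute
the lines $\F a$ and $\F b$. Evaluating at $a$ gives $(1-\lambda)\alpha=1$
whenever $\lambda\ne1$. So $\F=\R$, $\alpha=\beta=\frac12$ and $Da=-b$. Thus
$\|a\|=\|b\|$, the other basis vector is $\pm(a-b)$, and $X=E_p(2)$.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 2.4]{LR}}]
For each $p$, every sequence space $X$ has an intrinsic decomposition of type
{\rm(ii)}, possibly with a single factor. If $X$ is not an $\ell_p$ sum of two
nonzero bands for any $p$, and has a maximal fiber (as it does when
$2\le\dim X<\infty$), then it has a decomposition of type {\rm(i)}.
\end{theorem}

\begin{proof}
The sets $S$ with $X=X_S\oplus_pX_{I\setminus S}$ are closed under complements
and finite intersections. They are therefore closed under all intersections,
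since the condition can be tested on finitely supported vectors. So the minimal
nonempty ones partition $I$. The space $X$ is the $\ell_p$ sum of the
corresponding bands, none of which is an $\ell_p$ sum of two nonzero bands. By
Lemma~\ref{bands} each is one dimensional or of kind (b) or (c). Merge the one
dimensional ones into a factor of kind (a).

Under the second hypothesis, Proposition~\ref{union} shows that the union of
two intersecting proper fibers is a proper fiber. Hence the union $C_s$ of all
proper fibers containing $s$ is a fiber, again by testing on finitely supported
vectors. If $M$ is a maximal fiber, each proper fiber lies in $M$ or misses
$M$. So $C_s$ equals $M$ or misses $M$; it is thus proper, and therefore
maximal. Maximal fibers that intersect coincide, so the sets $C_s$ partition
$I$.
\end{proof}

\section{Isometries in the Complex Case}

In this section $X$ is complex and has a fixed intrinsic decomposition $(X_j)$.
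A bounded operator $A$ is \emph{skew-Hermitian} if $e^{\tau A}$ is an isometry
for every real $\tau$. These operators include the $iP_s$, they are preserved
under conjugation by isometries, and by (F1) they form a real vector space
(cf.\ \cite{R85}).

The first half of the next proof recovers a fact known from \cite{ST,KW}. The
device of isolating two matrix entries by sign changes appears, for real
matrices, in \cite[Lemma 4.3]{LR}.

\begin{lemma}\label{skew}
Every skew-Hermitian operator $A$ maps each factor into itself.
\end{lemma}

\begin{proof}
Suppose that $e_s^*(Ae_t)\ne0$, where $s\in S_j$, $t\in S_k$ and $j\ne k$.
Apply the operation $A\mapsto\frac12(A-DAD)$, first with $D=1-2P_s$ and then
with $D=1-2P_t$. The result is the skew-Hermitian operator
\[
B=P_sAP_t+P_tAP_s .
\]
After conjugating by a diagonal isometry and multiplying by a positive number,
we may assume that $Be_t=e_s$ and $Be_s=be_t$ for some $b\in\C$. The group
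$e^{\tau B}$ is bounded, so the eigenvalues $\pm\sqrt b$ are purely imaginary.
Also $b\ne0$, as otherwise $e^{\tau B}e_t=e_t+\tau e_s$. Thus $b=-\omega^2$
with $\omega>0$, and
\[
e^{\tau B}e_t=\cos(\omega\tau)\,e_t+\omega^{-1}\sin(\omega\tau)\,e_s .
\]
Taking norms at $\omega\tau=\pi/2$ gives $\omega=1$. So all real rotations of
the coordinates $s,t$ are isometries. Since the norm is absolute,
\begin{equation}\label{pair}
\|\alpha e_s+\beta e_t+z\|=\|\ell_2(\alpha,\beta)\,e_s+z\|
\qquad(\alpha,\beta\in\C,\ z\in X_{I\setminus\{s,t\}}).
\end{equation}

In case (i), $\{s,t\}$ is then a fiber meeting both $S_j$ and $S_k$. By
(\ref{inside}) it equals $I$, so $X=\ell_2^2$, which is excluded. In case (ii),
(\ref{pair}) gives
\[
\|\alpha e_s+z\|=\|\alpha e_t+z\|=\ell_p(|\alpha|,\|z\|)
\qquad(z\in X_{S_j\setminus\{s\}}),
\]
so $X_j$ is not of kind (c). By symmetry neither is $X_k$. Hence both are of
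kind (a), a contradiction.
\end{proof}

We now come to the main theorem.

\begin{theorem}[{\cite[Theorem 3.2]{LR}}]
Let $X=X_0(X_1,X_2,\dots)$ be an intrinsic decomposition of a complex sequence
space of finite or infinite dimension. An operator $T$ is an isometry of $X$ if
and only if
\begin{equation}\label{form}
T(x_1,x_2,\dots)=(U_1x_{\pi(1)},U_2x_{\pi(2)},\dots),
\end{equation}
where $\pi$ is a permutation with
$N_0(z_{\pi(1)},z_{\pi(2)},\dots)=N_0(z_1,z_2,\dots)$ for all $z\in X_0$, and
each $U_j:X_{\pi(j)}\to X_j$ is an isometry.
\end{theorem}

\begin{proof}
An operator of this form is clearly an isometry. Conversely, let $T$ be an
isometry and let $r\in I$. The operator $A=iT^{-1}P_rT$ is skew-Hermitian, and
its range is spanned by $T^{-1}e_r$. Choose $t$ with $Ae_t\ne0$. By
Lemma~\ref{skew}, $T^{-1}e_r$ lies in the factor containing $e_t$. Therefore
the sets
\[
F_j=\{r\in I:T^{-1}e_r\in X_j\}
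\]
partition $I$. The projections $TP_{S_j}T^{-1}$ and $P_{F_j}$ agree on the
basis, so
\begin{equation}\label{image}
TX_{S_j}=X_{F_j},\qquad TX_{I\setminus S_j}=X_{I\setminus F_j}.
\end{equation}

In case (i), (\ref{image}) shows that $F_j$ is a proper fiber. By
(\ref{inside}), $T$ maps each factor into a factor. In case (ii), let $X_j$ be
of kind (c). Its isometric copy $X_{F_j}$ is the $\ell_p$ sum of the bands
$X_{F_j\cap S_k}$, so $F_j$ lies in a single $S_k$. The factor $X_k$ is of kind
(c), because a band of $\ell_p$ of dimension at least $2$ is a nontrivial
$\ell_p$ sum. So $T$ maps each factor of kind (c) into one of kind (c).

The same statements hold for $T^{-1}$. If $TX_j\subset X_k$ and
$T^{-1}X_k\subset X_l$, then $l=j$ and $TX_j=X_k$. Hence $T$ permutes all the
factors in case (i), and those of kind (c) in case (ii). If there is a factor
$X_j$ of kind (a), then $F_j=S_j$, since this is the set left over in both
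partitions.

Define $\pi$ by $TX_{\pi(j)}=X_j$, and let $U_j$ be the restriction of $T$ to
$X_{\pi(j)}$. Then (\ref{form}) holds, and taking norms in it shows that $\pi$
preserves $N_0$.
\end{proof}

\section{Isometries in the Real Case}

Over $\R$ an isometry can mix the factors. For example, $E_p(2)$ is isometric
to $\ell_p^2$, so $\ell_p^n(E_p(2))$ is isometric to $\ell_p^{2n}$, whose $2n$
coordinates can be permuted freely. The next theorem says that, apart from
$\ell_p^n(\ell_p^m)$, this is the only such example among the spaces $X(Y)$
with $X$ and $Y$ finite dimensional and \emph{symmetric}, that is, with norms
invariant under permutations of the coordinates. We regard $X(Y)$ as the space
of $m\times n$ matrices, where $m=\dim Y$ and $n=\dim X$, with matrix units
$e_{ij}$. Its \emph{columns} $V_1,\dots,V_n$ are the copies of $Y$.

\begin{theorem}[{\cite[Theorem 4.1]{LR}}]\label{real}
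Let $X$ and $Y$ be real symmetric sequence spaces of finite dimensions $n$ and
$m\ge2$. Assume that there is no $p$ for which $X=\ell_p^n$ and $Y=\ell_p^m$.
For every isometry $\Psi$ of $X(Y)$, one of the following holds.
\begin{itemize}
\item[\rm(i)] $\Psi(y_1,\dots,y_n)=(U_1y_{\pi(1)},\dots,U_ny_{\pi(n)})$ for a
permutation $\pi$ and isometries $U_j$ of $Y$.
\item[\rm(ii)] $X=\ell_p^n$ and $Y=E_p(2)$ with $p\ne2$, and $\Psi$ permutes
the vectors $\pm e_{1j}\pm e_{2j}$, $1\le j\le n$.
\end{itemize}
\end{theorem}

Let $G$ be the isometry group of $X(Y)$. By (F2) it preserves an inner product.
Since $G$ contains all sign changes and a transitive group of permutations of
the $e_{ij}$, this is a multiple of the standard inner product
$\langle\cdot,\cdot\rangle$. So $G$ is a closed group of orthogonal maps. We
write $|u|$ for Euclidean length, and \emph{unit vector} refers to this length.

Call $u\ne0$ a \emph{root} if the reflection
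$\sigma_ux=x-2\langle x,u\rangle u/|u|^2$ belongs to $G$. The group $G$
permutes the roots, and the unit roots form a compact set. The vectors $e_{ij}$
and $e_{ij}-e_{kj}$, $i\ne k$, are roots. A root is \emph{mixed} if it does not
lie in a single column. A \emph{coordinate plane} is the span of two basis
vectors from the same column.

The following lemma replaces the group-theoretic part of \cite{LR}.

\begin{lemma}\label{three}
Let $\Pi$ be a coordinate plane, and let $x+z$ be a root with $0\ne x\in\Pi$
and $0\ne z\perp\Pi$. Put $w=z/|z|$. Then $v-w$ is a root for some unit vector
$v\in\Pi$, and $w$ is itself a root.
\end{lemma}

\begin{proof}
Let $\rho$ rotate $\Pi$ through a right angle and fix $\Pi^\perp$. It is a
signed permutation within one column, so $\rho\in G$. Consider the compact
symmetric set
\[
C=\{\langle r,w\rangle: r\text{ is a unit root in }\Pi\oplus\R w\}.
\]
The first assertion says that $1/\sqrt2\in C$. Suppose this is false.

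If $r\in\Pi\oplus\R w$ is a unit root and $c=\langle r,w\rangle$, then
$\langle\rho r,r\rangle=c^2$. The root $\sigma_r\rho r=\rho r-2c^2r$ shows that
$c(1-2c^2)\in C$. Start from $c_0=|z|/|x+z|\in C\cap(0,1)$ and put
$c_{k+1}=c_k|1-2c_k^2|$. These numbers lie in $C$, they are positive because
none equals $1/\sqrt2$, and they decrease. Their limit $L<1$ satisfies
$L=L|1-2L^2|$, so $L=0$.

Hence, for arbitrarily small $\theta>0$, there is a root
$r=y\cos\theta+w\sin\theta$ with $y$ a unit vector of $\Pi$. Then
$-\rho^2r=y\cos\theta-w\sin\theta$ is a root too, and the product of the two
reflections rotates the plane of $y$ and $w$ through $4\theta$. So $C$ contains
$\sin(\theta+4k\theta)$ for every integer $k$. As $C$ is closed, it follows
that $C=[-1,1]$, a contradiction.

Now let $v-w$ be a root as asserted, and put $v'=\rho v$. Then
$v'-w=\rho(v-w)$ is a root. The reflection $\sigma_{v-w}$ exchanges $v$ and $w$
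and fixes $v'$, so $v'-v$ is a root. The map $\sigma_{v'-v}\,\rho\in G$ fixes
$v$ and $\Pi^\perp$ and sends $v'$ to $-v'$. Thus $v'$ is a root, and so is
$w=\sigma_{v-w}\,\rho^{-1}v'$.
\end{proof}

\begin{lemma}\label{swap}
If there is a mixed root, then there is a root $v-w$, where $v$ and $w$ are
unit vectors in different columns and, if $m\ge3$, $w$ is a basis vector up to
sign.
\end{lemma}

\begin{proof}
Take a mixed root $u$ with the fewest nonzero entries. Let $\Pi$ be any
coordinate plane not orthogonal to $u$, and write $u=x+z$ with $x\in\Pi$ and
$z\perp\Pi$. Both parts are nonzero. By Lemma~\ref{three}, $z$ is a root. It
has fewer nonzero entries than $u$, so it lies in one column. This is not the
column of $\Pi$, since $u$ is mixed. Lemma~\ref{three} now supplies the root
$v-w$, with $w=z/|z|$.

We have also shown that a coordinate plane which is not orthogonal to $u$
contains the whole part of $u$ in its column. If $m\ge3$, this forces each
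column of $u$ to have at most one nonzero entry. So $w$ is a basis vector up to
sign.
\end{proof}

It remains to identify the norms. As in \cite[Lemma 4.8]{LR}, this is done by
Bohnenblust's lemma.

\begin{lemma}\label{norms}
If there is a mixed root, then for some $p$ we have $X=\ell_p^n$, and $Y$ is
$\ell_p^m$ or $E_p(2)$.
\end{lemma}

\begin{proof}
Take $v$ and $w$ from Lemma~\ref{swap}. By the symmetry of $X$ we may assume
that $v\in V_1$ and $w\in V_2$. The isometry $\sigma_{v-w}$ exchanges $v$ and
$w$ and fixes every vector orthogonal to both. Hence $\|v\|=\|w\|$, and the
norm $N$ of $X$ satisfies
\begin{equation}\label{move}
N(\|y+bv\|,\|z\|,\xi)=N(\|y\|,\|bw+z\|,\xi)
\end{equation}
for all $y\in V_1\cap v^\perp$, $z\in V_2\cap w^\perp$, $b\in\R$ and
$\xi\in\R^{n-2}$. Put $f(\alpha,\beta)=N(\alpha,\beta,0)$. Taking $\xi=0$, and
either $z=0$ or $y=0$, we obtain
\begin{equation}\label{two}
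\|y+bv\|=f(\|y\|,\|bw\|),\qquad \|bw+z\|=f(\|bw\|,\|z\|).
\end{equation}
Since $m\ge2$, the numbers $\|y\|$, $\|bw\|$ and $\|z\|$ can be prescribed
freely, so (\ref{move}) becomes
\[
N(f(\alpha,\beta),\gamma,\xi)=N(\alpha,f(\beta,\gamma),\xi)
\qquad(\alpha,\beta,\gamma\ge0).
\]
With $\xi=0$, Lemma~\ref{boh} gives $f=\ell_p$. With $\gamma=0$ we then have
$N(\alpha,\beta,\xi)=N(\ell_p(\alpha,\beta),0,\xi)$. By symmetry any two
coordinates can be merged in this way, so $X=\ell_p^n$.

Identify $V_2$ with $Y$. If $m\ge3$, the second formula in (\ref{two}) says
that one coordinate of $Y$ splits off as an $\ell_p$ summand. By symmetry every
coordinate does, so $Y=\ell_p^m$.

If $m=2$, write $w=(w_1,w_2)$ and $w'=(-w_2,w_1)$. Then $\|w'\|=\|w\|$, and
(\ref{two}) gives $\|bw+cw'\|=\|w\|\,\ell_p(b,c)$. For $p=2$ this means that
$Y=\ell_2^2$. For $p\ne2$, the sign change $D$ of the first coordinate permutes
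the lines $\R w$ and $\R w'$, by (F3). So
$1-2w_1^2=\langle Dw,w\rangle\in\{0,\pm1\}$, and these lines are either the two
axes or the two diagonals. As the basis is normalized, $Y$ is $\ell_p^2$ or
$E_p(2)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Suppose there is no mixed root. For $i\ne k$, each of the roots $\Psi e_{ij}$,
$\Psi e_{kj}$ and $\Psi e_{ij}-\Psi e_{kj}$ lies in a single column, so the
first two lie in the same column. Thus $\Psi$ maps each column into a column.
Being invertible, it permutes the columns, and (i) holds.

If there is a mixed root, Lemma~\ref{norms} and the hypothesis give
$X=\ell_p^n$ and $Y=E_p(2)$, with $p\ne2$ because $E_2(2)=\ell_2^2$. In the
basis $e_{1j}\pm e_{2j}$, $1\le j\le n$, the norm of $X(Y)$ is a multiple of
the norm of $\ell_p^{2n}$. Now (ii) follows from (F3).
\end{proof}

\begin{thebibliography}{FJ89}

\bibitem[Bo]{Bo} F. Bohnenblust, An axiomatic characterization of
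$L_p$-spaces, \emph{Duke Math. J.} 6 (1940), 627--640.

\bibitem[DLR]{DLR} D. \v Z. Djokovi\'c, C.-K. Li and L. Rodman, Isometries of
symmetric gauge functions, \emph{Linear and Multilinear Algebra} 30 (1991),
81--92.

\bibitem[FJ74]{FJ74} R. J. Fleming and J. E. Jamison, Hermitian and adjoint
abelian operators on certain Banach spaces, \emph{Pacific J. Math.} 52 (1974),
67--84.

\bibitem[FJ89]{FJ89} R. J. Fleming and J. E. Jamison, Hermitian operators and
isometries on sums of Banach spaces, \emph{Proc. Edinburgh Math. Soc.} 32
(1989), 169--191.

\bibitem[GL]{GL} Y. Gordon and R. Loewy, Uniqueness of $(\Delta)$ bases and
isometries of Banach spaces, \emph{Math. Ann.} 241 (1979), 159--180.

\bibitem[Go]{Go} W. M. Gorman, The structure of utility functions,
\emph{Rev. Econom. Stud.} 35 (1968), 367--390.

\bibitem[KW]{KW} N. J. Kalton and G. V. Wood, Orthonormal systems in Banach
spaces and their applications, \emph{Math. Proc. Cambridge Philos. Soc.} 79
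(1976), 493--510.

\bibitem[LR]{LR} C.-K. Li and B. Randrianantoanina, Isometries of cross
products of sequence spaces, arXiv:math/9604216 (1996).

\bibitem[R85]{R85} H. Rosenthal, The Lie algebra of a Banach space, in
\emph{Banach Spaces}, Lecture Notes in Math. 1166, Springer, 1985, 129--157.

\bibitem[R86]{R86} H. Rosenthal, Functional Hilbertian sums,
\emph{Pacific J. Math.} 124 (1986), 417--467.

\bibitem[ST]{ST} H. Schneider and R. E. L. Turner, Matrices Hermitian for an
absolute norm, \emph{Linear and Multilinear Algebra} 1 (1973), 9--31.

\bibitem[SZ]{SZ} A. Skorik and M. Zaidenberg, On isometric reflexions in
Banach spaces, arXiv:math/9512204 (1995).

\end{thebibliography}

\end{document}
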